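\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,mathtools,a4wide,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Open Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\cP}{\mathcal P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ind}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\erem}{\hfill$\blacktriangleleft$}

\title{High-degree vertices in the online nearest neighbour tree}
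\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the online nearest neighbour tree, in which random points in $d$ dimensions arrive one at a time and each connects to the closest point already present. We show that the limiting proportion of vertices with degree at least $k$ is of exact order $\theta_d^{-k}$, and that the maximum degree of the tree with $n$ vertices on the torus is within a tight random variable of $\log_{\theta_d}n$. The base satisfies $2<\theta_d<\e$ in every dimension, equals $1+\sqrt2$ for $d=1$, and converges to $2$ exponentially fast as $d\to\infty$. This settles the conjectures of Jordan and Wade on the degree distribution, as well as their prediction for the maximum degree in the case of the torus. Degrees can be described by a geometric version of the Kingman coalescent construction of recursive trees. A reflection argument shows that, in this coalescent, winning streaks are dominated in the sense of moments by those of a fair coin.
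\end{abstract}

\maketitle

\section{Introduction}

Many networks grow in space, and a newcomer tends to connect to whatever is closest. The simplest model of this mechanism is the \emph{online nearest neighbour tree}: independent random points arrive sequentially, and each is joined to its nearest predecessor. It was studied by Steele~\cite{Ste} and by Penrose and Wade~\cite{PW}, and it is an extreme case of the network model of Fabrikant, Koutsoupias and Papadimitriou~\cite{FKP}. By symmetry, the parent of each vertex is uniform among the earlier vertices. The tree is therefore a spatial counterpart of the random recursive tree (RRT), in which these uniform choices are also independent.

Degrees in the RRT are well understood. A proportion $2^{-k}$ of the vertices has in-degree at least $k$. The maximum degree is asymptotic to $\log_2n$, as shown by Devroye and Lu~\cite{DL}, and Addario-Berry and Eslava~\cite{AE} determined its fluctuations. Much less is known in the spatial model. Berger, Bollob\'as, Borgs, Chayes and Riordan~\cite{BBBCR} obtained exponential bounds on the degree distribution in the plane. Jordan and Wade~\cite{JW} proved that, in any dimension $d$, the proportion of vertices with degree at least $k$ converges to a limit $\rho_k$, which they bounded between two exponentials with different rates. They conjectured that
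\[
\mu(d)\coloneqq\lim_{k\to\infty}-\frac1k\log\rho_k
\]
exists and that $\mu(d)\to\log2$ as $d\to\infty$. They also expected that $\mu(d)$ equals neither $\log 2$ nor their upper bound $1$ in any dimension, and that the maximum degree is asymptotic to $\log n/\mu(d)$. Lichev and Mitsche~\cite{LM} later showed that the maximum degree on the torus is of order $\log n$, without identifying a constant. Casse~\cite{Cas} analysed the second moment of the degree distribution and its dependence on $d$.

In this article we prove these conjectures, the last one on the torus. We use the language of the Kingman coalescent construction, in which time is reversed, the vertices become exchangeable roots, and the degree of a vertex becomes the number of contests it wins before its first loss. This construction was used for degrees in the RRT in~\cite{AE} and was extended to trees with freezing in~\cite{BBKK}. Engel and Lodewijks~\cite{EL} carried it over to recursive directed acyclic graphs. They bound the joint probability of prescribed wins by the product obtained for fair dice, and show that this bound is almost attained when the contests do not interact. The time reversal of the nearest neighbour process itself appears in work of Aldous~\cite{Ald} on coalescing partitions of the plane.

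In space the dice are loaded, and successive contests of the same root never cease to interact. We deal with this by revealing only the opponents that a root has beaten. This gives an exact formula for all moments of the degree, and a reflection inequality then restores the comparison with fair dice. Our results go beyond the conjectures: we determine $\rho_k$ up to a constant factor, the maximum degree up to an additive constant, and the exact value of $\mu(1)$. They show that geometry makes hubs exponentially rarer than in the RRT in every dimension.

\section{Model definition and results}

Fix $d\in\N$ and let $\T^d=\R^d/\mathbb Z^d$ carry its usual metric.

\begin{definition}[Online nearest neighbour tree]\label{def:tree}
Let $X_1,X_2,\ldots$ be independent uniform points of $\T^d$. The tree $G_n$ has vertex set $[n]$, and each $i\geq2$ sends a directed edge to the index $j<i$ for which $X_j$ is closest to $X_i$. We write $\Delta_n$ for the largest in-degree in $G_n$.
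\end{definition}

The degree of a typical vertex is described by a Poisson process. Write $|A|$ for the Lebesgue measure of a set $A$, and $B(y,r)$ for the open ball with centre $y$ and radius $r$. For $x\in\R^d$ and $a>0$, set
\[
B_x\coloneqq B(x,\|x\|),\qquad v(x)\coloneqq|B_x|,\qquad Q_a\coloneqq\{x\in\R^d\colon v(x)\leq a\}.
\]
Thus $Q_a$ is the ball of volume $a$ around the origin, and $B_x\subseteq Q_{2^dv(x)}$.

\begin{definition}[Limiting degree]\label{def:D}
Let $\cP$ be a Poisson process of unit intensity on $\R^d\times(0,\infty)$, where the last coordinate is time. A point $(x,t)\in\cP$ is a \emph{win} if $\cP$ has no point in $B_x\times(0,t)$. Let $N(s,t]$ be the number of wins with time in $(s,t]$. With $U$ uniform on $(0,1)$ and independent of $\cP$, set
\[
D\coloneqq N(U,1]\qquad\text{and}\qquad p_k\coloneqq\P(D\geq k).
\]
\end{definition}

\begin{remark}
A vertex inserted at the origin at time $s$ has in-degree $N(s,t]$ at time $t$. The law of $D$ is the limiting in-degree distribution of the tree, so that $\rho_{k+1}=p_k$; see~\cite{JW} for points with a density on a convex body and~\cite{LM} for the torus. Our proofs do not use this fact.\erem
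\end{remark}

Unless stated otherwise, $c$ and $C$ denote positive constants that depend only on $d$ and may change from line to line.

\subsection{Statement of the main results}

We first consider the degree distribution and then turn to the largest degree.

\subsubsection{The degree distribution} Our first result identifies the tail of $D$ up to a constant factor.

\begin{theorem}\label{thm:tail}
For every $d\in\N$ there exists $\theta_d\in(1,\infty)$ such that
\[
c\,\theta_d^{-k}\leq p_k\leq C\,\theta_d^{-k}\qquad\text{for all }k\geq0.
\]
In particular, $\mu(d)$ exists and equals $\log\theta_d$.
\end{theorem}

The second result locates $\theta_d$.

\begin{theorem}\label{thm:rate}
The following statements hold.
\begin{enumerate}
\item[$(i)$] For every $d\in\N$, we have $2+2^{-2d-10}\leq\theta_d<\e$.
\item[$(ii)$] There is an absolute constant $C_*$ such that $\theta_d\leq2+C_*\e^{-d/20}$ for all $d\in\N$.
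\item[$(iii)$] We have $\theta_1=1+\sqrt2$.
\end{enumerate}
\end{theorem}

\begin{remark}
Part $(i)$ gives $\log2<\mu(d)<1$, and together with part $(ii)$ it gives $\mu(d)\to\log2$. The comparison with the RRT also holds for each moment separately. Corollary~\ref{cor:fair} shows that $\E\binom Dk\leq1$ for all $k$ and $d$, and $1$ is the value of this moment for the limiting in-degree in the RRT.\erem
\end{remark}

\subsubsection{The maximum degree} The same constant governs the largest degree.

\begin{theorem}\label{thm:max}
For every $d\in\N$ there exists $\eta>0$ such that, for all $n\geq2$ and $x\geq0$,
\[
\P\big(|\Delta_n-\log_{\theta_d}n|>x\big)\leq C\big(\theta_d^{-x}+n^{-\eta}\big).
\]
Moreover, $\Delta_n=\log_{\theta_d}n+\cO(\log\log n)$ almost surely. In particular, $\Delta_n/\log n\to1/\mu(d)$ almost surely.
\end{theorem}

On the circle the maximum degree is thus asymptotic to $1.134\ldots\log n$, compared with $1.442\ldots\log n$ in the RRT. Theorem~\ref{thm:max} does not cover domains with a boundary or non-uniform densities, which are allowed in~\cite{JW}. We leave these cases open, together with the following question.

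\begin{problem}
Is $\theta_d$ decreasing in $d$? Does $\theta_d^kp_k$ converge, and do the numbers of vertices with near-maximal degree have Poisson limits along subsequences, as they do in~\cite{AE,EL}?
\end{problem}

\textbf{Structure of the paper.} Section~\ref{sec:king} sets up the coalescent and proves the reflection inequality and the moment formula. Theorems~\ref{thm:tail} and~\ref{thm:rate} are proved in Sections~\ref{sec:tail} and~\ref{sec:rate}, and Theorem~\ref{thm:max} is proved in Section~\ref{sec:max}.

\section{The Kingman coalescent for the nearest neighbour tree}\label{sec:king}

We describe the time-reversed construction in Section~\ref{sec:coal} and analyse winning streaks in Section~\ref{sec:streak}. Section~\ref{sec:cell} collects some facts about the Voronoi cell of a root.

\subsection{The coalescent}\label{sec:coal}

\begin{definition}\label{def:coal}
Start with $n$ independent uniform points of $\T^d$, all of which are \emph{roots}. For $i=n,\ldots,2$, choose one of the $i$ roots uniformly at random. This root \emph{loses}: it receives label $i$, sends an edge to the nearest other root, and stops being a root. The recipient of the edge \emph{wins}. The last root receives label $1$.
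\end{definition}

The labels form a uniform permutation that is independent of the points. The labelled points are therefore again independent and uniform, and the resulting tree has the law of $G_n$. The in-degree of a vertex is the number of its wins before it loses. Definition~\ref{def:D} is the infinite version of this process: as time decreases from $1$ to $0$, each point loses at its own time, and the origin loses at time $U$.

In the Kingman coalescent for the RRT, a root is equally likely to win and to lose at each step. Here, a root that is nearest to $r$ other roots wins with odds $r:1$, so we avoid conditioning on all positions. If the origin beats an opponent at $x$, we record only $x$ and the fact that $B_x$ contains no remaining root. After several wins, the recorded information is a union of such balls. We call a finite, possibly empty, union of balls $B_x$ a \emph{hole}.

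We use two standard tools throughout. The first is the Mecke formula~\cite[Theorem 4.4]{LP}: for a Poisson process $\cP$ with Lebesgue intensity and measurable $f\geq0$,
\[
\E\sum_{\xi_1,\ldots,\xi_k\in\cP\text{ distinct}}f(\xi_1,\ldots,\xi_k,\cP)=\int\E f\big(\xi_1,\ldots,\xi_k,\cP\cup\{\xi_1,\ldots,\xi_k\}\big)\dd\xi_1\cdots\mathrm d\xi_k.
\]
The second is \emph{scaling}: for $\lambda>0$, the map $(x,t)\mapsto(\lambda^{-1/d}x,\lambda t)$ preserves the law of $\cP$ and maps wins to wins. In particular, $N(s,1]$ has the same law as $N(1,1/s]$.

\subsection{Winning streaks}\label{sec:streak}

For $x_1,\ldots,x_k\in\R^d$, define the holes
\[
H_{k+1}\coloneqq\varnothing,\qquad H_j\coloneqq H_{j+1}\cup B_{x_j}\quad\text{for }j=k,\ldots,1,
\]
and let $\Omega_k$ be the set of $(x_1,\ldots,x_k)$ such that $x_j\notin H_{j+1}$ for all $j$. The index $j$ increases with time, so the coalescent meets $x_k$ first. For $0=s_0<s_1<\cdots<s_k$, set
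\begin{equation}\label{eq:Phi}
\Phi_k(s)\coloneqq\int_{\Omega_k}\exp\Big(-\sum_{j=1}^ks_j|B_{x_j}\setminus H_{j+1}|\Big)\dd x=\int_{\Omega_k}\exp\Big(-\sum_{j=1}^k(s_j-s_{j-1})|H_j|\Big)\dd x.
\end{equation}

\begin{lemma}\label{lem:mecke}
For $k\geq1$ and $0<a<b$,
\[
\E\binom{N(a,b]}k=\int_{a<s_1<\cdots<s_k<b}\Phi_k(s)\dd s.
\]
\end{lemma}

\begin{proof}
Add the points $(x_j,s_j)$ to $\cP$. They are all wins if and only if $x\in\Omega_k$ and $\cP$ has no point in $\bigcup_jB_{x_j}\times(0,s_j)$. Both sums in~\eqref{eq:Phi} equal the volume of this union, so the Mecke formula gives the result.
\end{proof}

A hole affects the next win in two opposite ways. It helps, since part of the ball $B_x$ is already known to be empty. It also hinders, since the opponent $x$ cannot lie in the hole. The next lemma shows that the second effect always dominates. Its proof uses two-point symmetrisation, a classical device (see e.g.~\cite{BT}).

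\begin{lemma}[Reflection inequality]\label{lem:refl}
Let $H$ be a hole and set $\varphi_H(x)\coloneqq|Q_{v(x)}\setminus H|$. Then
\[
|B_x\setminus H|\geq\varphi_H(x)\qquad\text{for all }x\notin H.
\]
Moreover, for every non-increasing $f\colon[0,\infty)\to[0,\infty)$,
\begin{equation}\label{eq:refl}
\int_{H^c}f(|B_x\setminus H|)\dd x\leq\int_{H^c}f(\varphi_H(x))\dd x=\int_0^\infty f(u)\dd u.
\end{equation}
\end{lemma}

\begin{proof}
Fix $x\notin H$ with $x\neq0$, write $Q=Q_{v(x)}$, and let $\sigma$ be the reflection in the hyperplane that bisects $0$ and $x$. Let $B_y$ be one of the balls that form $H$. Since $x\notin B_y$, we have $\|y-x\|\geq\|y\|$, so $y$ lies in the closed half-space that contains $0$. Hence $\|\sigma p-y\|\leq\|p-y\|$ for every $p$ in the other half-space. It follows that $\sigma p\in H$ for every $p\in H$ on the side of $x$.

The set $B_x\setminus Q$ lies on the side of $x$, and $\sigma$ maps it into $Q\setminus B_x$. Therefore
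\[
|H\cap(B_x\setminus Q)|\leq|H\cap(Q\setminus B_x)|,
\]
and so $|H\cap B_x|\leq|H\cap Q|$. As $|B_x|=|Q|$, this proves the first claim and the inequality in~\eqref{eq:refl}.

The function $a\mapsto|Q_a\setminus H|$ is continuous and unbounded, and it is the distribution function of $v$ under Lebesgue measure on $H^c$. Thus $\varphi_H$ maps this measure to Lebesgue measure on $(0,\infty)$, which gives the equality in~\eqref{eq:refl}.
\end{proof}

We obtain the following comparison with fair dice.

\begin{corollary}\label{cor:fair}
We have $\Phi_k(s)\leq(s_1\cdots s_k)^{-1}$. Consequently, $\E\binom Dk\leq1$ for all $k$, and
\begin{equation}\label{eq:fair}
\E z^{N(a,b]}\leq(b/a)^{z-1}\qquad\text{for all }z\geq1\text{ and }0<a<b.
\end{equation}
\end{corollary}

\begin{proof}
In the first expression in~\eqref{eq:Phi}, integrate over $x_1,\ldots,x_k$ in this order. By~\eqref{eq:refl}, the $j$th integration contributes a factor of at most $1/s_j$. Lemma~\ref{lem:mecke} now gives $\E\binom{N(a,b]}k\leq(\log(b/a))^k/k!$. Both claims follow, since $\E(\log(1/U))^k=k!$ and $z^N=\sum_k\binom Nk(z-1)^k$.
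\end{proof}

The times can also be integrated out exactly. For $a>0$, let $U_a\coloneqq U^{1/a}$ and $J_k(a)\coloneqq\E\binom{N(U_a,1]}k$, so that $J_k(1)=\E\binom Dk$.

\begin{proposition}\label{prop:moments}
For all $k\geq1$ and $a>0$,
\begin{equation}\label{eq:moments}
J_k(a)=\int_{\Omega_k}(1+|H_1|)^{-a}\prod_{j=1}^k\frac1{1+|H_j|}\dd x.
\end{equation}
For $d=1$, the formula also holds if we count only wins at positive locations and restrict the integral to positive $x_j$.
\end{proposition}

\begin{proof}
Since $\P(U_a<s_1)=s_1^a$, Lemma~\ref{lem:mecke} shows that $J_k(a)$ is the integral of $s_1^a\Phi_k(s)$ over $0<s_1<\cdots<s_k<1$. We have $\Phi_k(\lambda s)=\lambda^{-k}\Phi_k(s)$, so the same integral over $0<s_1<\cdots<s_k<L$ equals $L^aJ_k(a)$. Multiplying by $\e^{-L}$ and integrating over $L>0$ yields
\[
\Gamma(1+a)J_k(a)=\int_{0<s_1<\cdots<s_k}s_1^a\e^{-s_k}\Phi_k(s)\dd s.
\]
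Insert the second expression in~\eqref{eq:Phi} and change variables to $u_j=s_j-s_{j-1}$. The integrand becomes $u_1^a\prod_j\e^{-u_j(1+|H_j|)}$, and integrating over $u\in(0,\infty)^k$ gives~\eqref{eq:moments}. The proof of the one-sided version is identical.
\end{proof}

\subsection{The cell of a root}\label{sec:cell}

The Voronoi cell of the origin at time $t$ is
\[
\cC_t\coloneqq\{x\in\R^d\colon\cP\cap(B_x\times(0,t])=\varnothing\}.
\]
Let $V_t$ be the smallest $a$ with $\cC_t\subseteq Q_a$, and let $W_t$ be the largest $a$ with $Q_a\subseteq\cC_t$. Both are positive and non-increasing in $t$, and we set $V_\infty=W_\infty=0$. Under scaling, $tV_t$ and $tW_t$ are invariant.

Let $K(a,L)$ be the number of wins in $Q_a\times(0,L]$. By scaling, it has the same law as $K(1,aL)$. Let $(\cF_t)_{t>0}$ be the natural filtration of $\cP$. For a finite stopping time $S$, the shifted process $\cP'\coloneqq\{(x,t-S)\colon(x,t)\in\cP,\ t>S\}$ is a copy of $\cP$ that is independent of $\cF_S$. We use primes for quantities defined from $\cP'$. For a point $(x,t)\in\cP$ with $t>S$,
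\begin{equation}\label{eq:restart}
(x,t)\text{ is a win}\quad\Longleftrightarrow\quad x\in\cC_S\text{ and }(x,t-S)\text{ is a win of }\cP'.
\end{equation}

\begin{lemma}\label{lem:cell}
The following statements hold.
\begin{enumerate}
\item[$(i)$] $\P(tV_t>a)\leq C\e^{-ca}$ for all $a,t>0$.
\item[$(ii)$] For every $r>0$, at most $5^d$ wins satisfy $r\leq\|x\|\leq2r$.
\item[$(iii)$] $\E z^{K(1,L)}\leq\e^{2^d}(1+L)^{z-1}$ for all $z\geq1$ and $L>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(i)$ By scaling we may take $t=1$. The cell is convex and contains $0$, so $V_1>a$ implies that it contains some $x$ with $v(x)=a$. Fix a finite $\frac12$-net of the unit sphere. Then $B_x$ contains $B(\|x\|u,\|x\|/2)$ for some $u$ in the net. This ball has volume $2^{-d}a$ and is empty at time $1$, so a union bound gives the claim.

$(ii)$ If the win at $x'$ is later than the win at $x$, then $\|x-x'\|\geq\|x'\|$. The wins in question are thus at distance at least $r$ from each other, and the claim follows by comparing volumes.

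$(iii)$ With probability $\e^{-2^d}$ there is no point in $Q_{2^d}\times(0,1]$. On this event $Q_1\subseteq\cC_1$, so $N(1,1+L]\geq K'(1,L)$ by~\eqref{eq:restart} with $S=1$. Now apply~\eqref{eq:fair}.
\end{proof}

\section{The degree distribution}

\subsection{Exponential decay}\label{sec:tail}

To prove Theorem~\ref{thm:tail}, we show that $p_{k+\ell}$ and $p_kp_\ell$ are of the same order. Let $S_k$ be the time of the $k$th win after time $1$, with $S_0=1$. Let $\sigma_k$ be the time of the $k$th win in $Q_1$, with $\sigma_0=0$. The time of the $k$th win in $Q_a$ then has the law of $\sigma_k/a$. By scaling,
\[
p_k=\P(S_k\leq1/U)=\E[1/S_k],\qquad\text{and we set}\qquad g_k\coloneqq\E\Big[\frac1{1+\sigma_k}\Big].
\]
We also set $p_k=1$ for $k<0$.

\begin{lemma}\label{lem:split}
For all $k,\ell\geq0$,
\begin{equation}\label{eq:split}
g_\ell\,\E\big[\min\{1/S_k,W_{S_k}\}\big]\leq p_{k+\ell}\leq g_\ell\,\E\big[\max\{1/S_k,V_{S_k}\}\big].
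\end{equation}
Moreover, $cg_k\leq p_k\leq Cg_k$, and there are constants $C_0,\Lambda\geq1$ such that
\begin{equation}\label{eq:ratio}
p_{k-j}\leq C_0\Lambda^jp_k\qquad\text{for all }j,k\geq0.
\end{equation}
\end{lemma}

\begin{proof}
Apply~\eqref{eq:restart} with $S=S_k$. Conditionally on $\cF_{S_k}$, the waiting time $S_{k+\ell}-S_k$ lies stochastically between $\sigma_\ell/V_{S_k}$ and $\sigma_\ell/W_{S_k}$, where $\sigma_\ell$ is an independent copy. Then~\eqref{eq:split} follows from
\[
\frac{\min\{1/s,a\}}{1+\sigma}\leq\frac1{s+\sigma/a}\leq\frac{\max\{1/s,a\}}{1+\sigma}.
\]
Taking $k=0$ and using Lemma~\ref{lem:cell}$(i)$ shows that $p_\ell$ and $g_\ell$ are of the same order.

For~\eqref{eq:ratio}, it suffices to prove that $g_{k+1}\geq cg_k$. Set $a=2^{d+1}$. Let $E$ be the event that $Q_{2^da}\times(0,1]$ contains exactly one point of $\cP$, and that this point is located in $Q_a\setminus Q_{2^d}$. On $E$, this point is a win and $Q_1\subseteq\cC_1$. By~\eqref{eq:restart} with $S=1$, the $(k+1)$st win in $Q_a$ then occurs by time $1+\sigma_k'$. Hence
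\[
g_{k+1}\geq\P(E)\,\E\Big[\frac1{1+a(1+\sigma_k)}\Big]\geq\frac{\P(E)}{1+a}\,g_k.\qedhere
\]
\end{proof}

It remains to show that both expectations in~\eqref{eq:split} are of order $p_k$. In other words, conditioning on a large degree should not make the final cell too small or too large. The next two lemmas deal with these two cases.

\begin{lemma}\label{lem:inner}
We have $\E[\min\{1/S_k,W_{S_k}\}]\geq cp_k$ for all $k\geq0$.
\end{lemma}

\begin{proof}
Fix $\eps\in(0,1)$ with $C_0(\e^{\eps\Lambda}-1)\leq1/2$. Let $I$ be the number of points in $Q_\eps\times(0,1]$, and let $\widetilde D$ be the value of $D$ after these points are deleted. The deletion does not destroy any other win, so $D\leq\widetilde D+I$. Furthermore, $\widetilde D$ is independent of $I$, and
\[
\P(\widetilde D\geq i)=\e^\eps\,\P(D\geq i,I=0)\leq\e^\eps p_i.
\]
By~\eqref{eq:ratio},
\[
p_k\leq\P(D\geq k,I=0)+\sum_{j\geq1}\frac{\eps^j}{j!}p_{k-j}\leq\P(D\geq k,I=0)+\frac{p_k}2.
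\]
If $I=0$, then $W_1\geq\eps'\coloneqq2^{-d}\eps$. Scaling therefore gives
\[
\frac{p_k}2\leq\P(D\geq k,W_1\geq\eps')=\int_1^\infty\P(S_k\leq L,\ LW_L\geq\eps')\frac{\mathrm dL}{L^2}.
\]
Since $W$ is non-increasing, the event in the integral implies that $L\geq\max\{S_k,\eps'/W_{S_k}\}$. The integral is thus at most $\E[\min\{1/S_k,W_{S_k}\}]/\eps'$.
\end{proof}

\begin{lemma}\label{lem:outer}
We have $\E[V_{S_k}]\leq Cp_k$ for all $k\geq0$.
\end{lemma}

\begin{proof}
Condition on $\cF_{S_k}$ and write $V=V_{S_k}$. With probability $\e^{-2^d}$, no point arrives in $Q_{2^dV}$ during $(S_k,S_k+1/V]$, and then the cell does not change in this interval. Combined with scaling, this yields
\[
\e^{-2^d}\E[V_{S_k}]\leq\E\int_{S_k}^\infty V_L^2\dd L=\E\big[\ind_{\{D\geq k\}}V_1^2\big].
\]
Set $\beta\coloneqq2\Lambda^2\geq2$ and $b_k\coloneqq\E[\ind_{\{D\geq k\}}(1+V_1)^\beta]$ for $k\in\mathbb Z$. These numbers are finite by Lemma~\ref{lem:cell}$(i)$, and it suffices to show that $b_k\leq Cp_k$.

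Let $D^-\coloneqq N(U,1/2]$, with $D^-=0$ if $U\geq1/2$, and let $D^+\coloneqq N(1/2,1]$. Then $D\leq D^-+D^+$. By~\eqref{eq:restart} with $S=1/2$, we have $D^+\leq K'(V_{1/2},1/2)$ and $V_1\leq V'_{1/2}$. We apply the Cauchy--Schwarz inequality, Lemma~\ref{lem:cell}$(iii)$ with $z=4\Lambda^2$, and Lemma~\ref{lem:cell}$(i)$. For $A>0$, this gives
\[
\E\big[(2\Lambda)^{D^+}(1+V_1)^\beta\ind_{\{V_1>A\}}\,\big|\,\cF_{1/2},U\big]\leq\delta(A)\big(1+V_{1/2}/2\big)^\beta,
\]
where $\delta(A)$ is deterministic and tends to $0$ as $A\to\infty$. By scaling,
\[
\E\big[\ind_{\{D^-\geq i\}}(1+V_{1/2}/2)^\beta\big]\leq b_i\qquad\text{for all }i\in\mathbb Z.
\]
We split according to whether $V_1\leq A$ and, if not, according to the value $j$ of $D^+$. This yields
\[
b_k\leq(1+A)^\beta p_k+\delta(A)\sum_{j\geq0}(2\Lambda)^{-j}b_{k-j}.
\]
Let $M_k\coloneqq\max_{0\leq i\leq k}b_i/p_i$, which is finite and non-decreasing in $k$. By~\eqref{eq:ratio}, we have $b_{k-j}\leq M_kC_0\Lambda^jp_k$. It follows that $M_k\leq(1+A)^\beta+2C_0\delta(A)M_k$. Choosing $A$ with $2C_0\delta(A)\leq1/2$ gives $M_k\leq2(1+A)^\beta$ for all $k$.
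\end{proof}

We can now prove Theorem~\ref{thm:tail}.

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Lemmas~\ref{lem:split}, \ref{lem:inner} and~\ref{lem:outer} give constants $c_1,C_1>0$ such that
\[
c_1p_kp_\ell\leq p_{k+\ell}\leq C_1p_kp_\ell\qquad\text{for all }k,\ell\geq0.
\]
Thus $(c_1p_k)_k$ is supermultiplicative and $(C_1p_k)_k$ is submultiplicative. By Fekete's lemma, $p_k^{1/k}$ converges to a limit $1/\theta_d$, and $c_1p_k\leq\theta_d^{-k}\leq C_1p_k$. The limit is positive by~\eqref{eq:ratio}. Finally, $\theta_d\geq2$, since $\E z^D<\infty$ for $1\leq z<2$ by Corollary~\ref{cor:fair}.
\end{proof}

\subsection{The rate of decay}\label{sec:rate}

For $z\geq1$, we have
\begin{equation}\label{eq:gf}
\E z^D=\sum_{k\geq0}J_k(1)(z-1)^k=\int_1^\infty\E z^{N(1,L]}\frac{\mathrm dL}{L^2}.
\end{equation}
By Theorem~\ref{thm:tail}, this quantity is finite if and only if $z<\theta_d$. We use the series and the integral to prove the three parts of Theorem~\ref{thm:rate} in turn.

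\begin{proof}[Proof of Theorem~\ref{thm:rate}$(i)$]
\textbf{Lower bound.} For a function $h\geq0$ on holes, define
\[
Th(H)\coloneqq\int_{H^c}\frac{1+|H|}{(1+|H\cup B_x|)^2}\,h(H\cup B_x)\dd x.
\]
Proposition~\ref{prop:moments} states that $J_k(1)=T^k1(\varnothing)$. Write $w=1+|H|$. Applying~\eqref{eq:refl} to $f(u)=w/(w+u)^2$ gives $T1\leq1$. We show that the inequality is uniformly strict for $|H|\geq1$.

Let $|H|\geq1$, let $B_y$ be the largest of the balls that form $H$, and set $b=v(y)$. Then $H\subseteq Q_{2^db}$ and $b\leq w\leq2^{d+1}b$. Consider the points $x$ with
\[
2^db<v(x)\leq2^{d+1}b\qquad\text{and}\qquad\langle x,y\rangle\leq0.
\]
They lie outside $H$ and form a set of measure $2^{d-1}b$. For such $x$, we have $\varphi_H(x)=v(x)-|H|$. Moreover, $B_x$ is contained in the half-space $\{p\colon\langle p,x\rangle>0\}$, which misses at least half of $B_y$. Hence $|B_x\setminus H|\geq\varphi_H(x)+b/2$, and
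\[
f(\varphi_H(x))-f(|B_x\setminus H|)\geq\frac{wb}{(w+\varphi_H(x)+b/2)^3}\geq\frac{2^{-3d-9}}b.
\]
The left-hand side is non-negative for all other $x\notin H$, so $T1(H)\leq1-\kappa$ with $\kappa\coloneqq2^{-2d-10}$.

Now let $h(H)\coloneqq1+3\cdot\ind_{\{|H|<1\}}$. If $|H|\geq1$, then $Th(H)=T1(H)\leq(1-\kappa)h(H)$. If $|H|<1$, then~\eqref{eq:refl} gives
\[
Th(H)\leq1+3\int_0^{1-|H|}f(u)\dd u\leq\frac52\leq(1-\kappa)h(H).
\]
Therefore $J_k(1)\leq4(1-\kappa)^k$, and~\eqref{eq:gf} yields $\theta_d\geq1+(1-\kappa)^{-1}\geq2+\kappa$.

\textbf{Upper bound.} We condition on the absence of points that are unusually close to the origin for their time. Let $\alpha>0$ be the proportion of directions that make an angle smaller than $\pi/3$ with a given direction. Then
\[
|B_x\cap Q_a|\geq\alpha a\qquad\text{whenever }a\leq v(x).
\]
Fix $\eps\in(0,1)$ with $\alpha\log(1/\eps)\geq4\e$. For $L\geq1/\eps$, set
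\[
R\coloneqq\{(y,s)\colon1\leq s\leq L,\ sv(y)\leq\eps\}\qquad\text{and}\qquad E\coloneqq\{\cP\cap R=\varnothing\}.
\]
We have $\P(E)=L^{-\eps}$. Conditionally on $E$, the process $\cP$ is a Poisson process on the complement of $R$, so
\[
\E[N(1,L]\mid E]=\int_1^L\!\int_{\{tv(x)>\eps\}}\exp\big(-tv(x)+|R\cap(B_x\times(0,t))|\big)\dd x\dd t.
\]
If $1/\eps\leq t\leq L$ and $tv(x)\geq1$, then
\[
|R\cap(B_x\times(0,t))|\geq\int_{\eps t}^t|B_x\cap Q_{\eps/s}|\dd s\geq\alpha\eps\log(1/\eps)\geq4\e\eps.
\]
For such $t$, the substitution $u=tv(x)$ shows that the inner integral is at least
\[
\frac1t\Big(\int_\eps^\infty\e^{-u}\dd u+4\e\eps\int_1^\infty\e^{-u}\dd u\Big)\geq\frac{1+3\eps}t.
\]
Hence $\E[N(1,L]\mid E]\geq(1+3\eps)\log(\eps L)$. Define $z<\e$ by $(1+3\eps)\log z=1+\eps$. Jensen's inequality gives
\[
\E z^{N(1,L]}\geq L^{-\eps}(\eps L)^{1+\eps}=\eps^{1+\eps}L.
\]
The integral in~\eqref{eq:gf} thus diverges, and $\theta_d\leq z<\e$.
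\end{proof}

In high dimensions, the opponents of a root are almost orthogonal to each other and rarely interact. We use the standard bound~\cite[Lemma 2.2]{Ball}
\begin{equation}\label{eq:cap}
\P(\langle u,u_0\rangle\geq r)\leq\e^{-dr^2/2}\qquad\text{for }0\leq r\leq1/2,
\end{equation}
where $u$ is uniform on the unit sphere of $\R^d$ and $u_0$ is a fixed unit vector.

\begin{proof}[Proof of Theorem~\ref{thm:rate}$(ii)$]
Set $w_j\coloneqq1+\sum_{i\geq j}v(x_i)$, so that $w_{k+1}=1$ and $w_j\geq1+|H_j|$. By Proposition~\ref{prop:moments},
\[
J_k(1)\geq\int_{\Omega_k}\prod_{j=1}^k\frac{w_{j+1}}{w_j^2}\dd x.
\]
The integrand is a probability density on $(\R^d)^k$. Under this law, the ratios $\xi_j\coloneqq v(x_j)/w_{j+1}$ are independent with density $(1+\xi)^{-2}$ on $(0,\infty)$. The directions of the $x_j$ are independent, uniform, and independent of the ratios. We bound the probability of $\Omega_k$ from below.

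Let $\delta\coloneqq\e^{-d/20}$. With probability $(1+\delta)^{-k}$, we have $\xi_j\geq\delta$ for all $j$. Condition on such values of the ratios. Since $w_j=(1+\xi_j)w_{j+1}$,
\[
v(x_j)\geq\delta(1+\delta)^{i-j-1}v(x_i)\qquad\text{for all }i>j.
\]
The event $x_j\in B_{x_i}$ requires $v(x_j)<2^dv(x_i)$. For a given $j$, this leaves at most $3d/\delta$ indices $i>j$. It also requires that the cosine of the angle between $x_j$ and $x_i$ exceeds $\|x_j\|/(2\|x_i\|)$, which is at least $\e^{-1/20}/2$. By~\eqref{eq:cap}, this has probability at most $\e^{-d/9}$.

Reveal the directions in the order $k,\ldots,1$. At each step, the conditional probability that $x_j\in H_{j+1}$ is at most $3d\,\e^{d/20-d/9}=o(\delta)$. For all large $d$ we thus have $J_k(1)\geq(1-2\delta)^k$ for every $k$, and~\eqref{eq:gf} gives $\theta_d\leq1+(1-2\delta)^{-1}$. The remaining dimensions are covered by part $(i)$ if $C_*$ is large enough.
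\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}$(iii)$]
Let $d=1$ and let $N^+$ count the wins at positive locations. These depend only on the points at positive locations, so the two sides of the origin are independent. With $F(L)\coloneqq\E z^{N^+(1,L]}$, it follows from~\eqref{eq:gf} that
\begin{equation}\label{eq:square}
\E z^D=\int_1^\infty F(L)^2L^{-2}\dd L.
\end{equation}
Fix $a\in(0,1)$ and let $J_k^+(a)$ denote the one-sided version of~\eqref{eq:moments}. Its domain of integration is given by $x_j\geq2x_{j+1}$ and $x_k>0$, and there $|H_j|=2x_j$. With $\lambda\coloneqq2^{-1-a}/a$, we have for $b>0$ that
\[
\int_{2b}^\infty\frac{(1+2x)^{-a}}{1+2x}\dd x\geq\lambda(1+2b)^{-a}\qquad\text{and}\qquad\int_{2b}^\infty\frac{(2x)^{-a}}{1+2x}\dd x\leq\lambda(2b)^{-a}.
\]
Integrating over $x_1,\ldots,x_k$ in this order gives
\[
\lambda^k\leq J_k^+(a)\leq\lambda^{k-1}\int_0^\infty\frac{(2x)^{-a}}{1+2x}\dd x,
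\]
and the last integral is finite. Since $\sum_kJ_k^+(a)(z-1)^k=a\int_1^\infty F(L)L^{-1-a}\dd L$, we conclude that
\begin{equation}\label{eq:mellin}
\int_1^\infty F(L)L^{-1-a}\dd L<\infty\quad\Longleftrightarrow\quad z<1+a2^{1+a}.
\end{equation}
The threshold $1+a2^{1+a}$ is continuous and increasing in $a$, and it equals $1+\sqrt2$ at $a=1/2$.

If $1\leq z<1+\sqrt2$, the integral in~\eqref{eq:mellin} is finite for some $a<1/2$. As $F$ is non-decreasing, $F(L)=\cO(L^a)$, and so~\eqref{eq:square} is finite. Conversely, if~\eqref{eq:square} is finite, then $F(L)=\cO(L^{1/2})$. The integral in~\eqref{eq:mellin} is then finite for all $a\in(1/2,1)$, so $z\leq1+\sqrt2$.
\end{proof}

\section{The maximum degree}\label{sec:max}

In this section we prove Theorem~\ref{thm:max}, writing $\theta=\theta_d$. We build the tree from a Poisson process of unit intensity on $\T^d\times(0,\infty)$, and we let $\Delta(t)$ be the largest in-degree at time $t$. The vertices that send an edge to a given vertex are its \emph{children}. Around any location, we can couple this process with a translate of $\cP$ so that the two agree in a ball of radius $1/4$. We start with the upper bound.

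\begin{lemma}\label{lem:up}
We have $\P(\Delta(t)\geq k)\leq Ct\theta^{-k}$ for all $t>0$ and $k\in\N$.
\end{lemma}

\begin{proof}
Insert a vertex at the origin at time $s$. Its children within distance $1/8$ are wins of $\cP$. Its other children are at distance at least $1/8$ from each other, so their number is at most a constant $k_0=k_0(d)$. By the Mecke formula and scaling, the expected number of vertices with in-degree at least $k$ at time $t$ is at most
\[
\int_0^t\P(N(s,t]\geq k-k_0)\dd s=tp_{k-k_0}.
\]
The claim follows from Theorem~\ref{thm:tail}.
\end{proof}

For the lower bound we use the second moment method. The strict inequality $\theta<\e$ is needed here. It ensures that vertices which arrive very early contribute little to the expected number of high-degree vertices.

\begin{lemma}\label{lem:low}
There exists $\gamma\in(0,1)$ such that, for all large $t$ and all integers $k$ with $(1-\gamma)\log_\theta t\leq k\leq\log_\theta t$,
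\[
\P(\Delta(t)<k)\leq C\theta^k/t+t^{-\gamma/2}.
\]
\end{lemma}

\begin{proof}
Since $\log\theta<1$, we can fix $z\in(1,2)$ and then $\gamma\in(0,1)$ such that
\begin{equation}\label{eq:gamma}
z-1+\gamma<(1-\gamma)\frac{\log z}{\log\theta}.
\end{equation}
Let $r(s)$ be the radius of $Q_{1/s}$. Call a vertex $(y,s)$ with $t^\gamma\leq s\leq t$ \emph{good} if
\begin{enumerate}
\item[(a)] there is no other point in $B(y,4r(s))\times(0,s]$, and
\item[(b)] it has at least $k$ children in $B(y,r(s))$ at time $t$.
\end{enumerate}
This property depends only on the points located in $B(y,4r(s))$, which we may treat as a Euclidean ball when $t$ is large. Let $Z$ be the number of good vertices.

\textbf{First moment.} Condition (a) has probability $\e^{-4^d}$. Given (a), the number of children in (b) has the law of $K(1/s,t-s)$. Hence, with
\[
q_k(s)\coloneqq\P\big(K(1/s,t-s)\geq k\big)=\P\Big(s\leq\frac t{1+\sigma_k}\Big),
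\]
we have $\E Z=\e^{-4^d}\int_{t^\gamma}^tq_k(s)\dd s$ and $\int_0^tq_k(s)\dd s=tg_k$. By Lemma~\ref{lem:cell}$(iii)$ and~\eqref{eq:gamma},
\[
\int_0^{t^\gamma}q_k(s)\dd s\leq Cz^{-k}\int_0^{t^\gamma}(t/s)^{z-1}\dd s\leq Cz^{-k}t^{z-1+\gamma}=o(1).
\]
Since $tg_k\geq ct\theta^{-k}\geq c$, it follows that $\E Z\geq ct\theta^{-k}$ for large $t$.

\textbf{Second moment.} Insert two vertices $(y,s)$ and $(y',s')$ with $t^\gamma\leq s<s'\leq t$. If their distance exceeds $8r(s)$, then they are good independently of each other. By the Mecke formula, such pairs contribute at most $(\E Z)^2$ to $\E[Z(Z-1)]$.

Now suppose that their distance is at most $8r(s)$. We may assume that it is at least $4r(s')$, since otherwise $(y',s')$ violates (a). Set
\[
R'\coloneqq B(y',2r(s'))\times(s',t].
\]
If $(y',s')$ is good, then the Poisson points in $R'$ on their own give it at least $k$ children in $B(y',r(s'))$. We call this event $E'$. It has probability $q_k(s')$.

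Call a Poisson point $(x,u)\in B(y,r(s))\times(s,t]$ a \emph{$y$-win} if there is no Poisson point in $B(x,\|x-y\|)\times(s,u)$. The number of $y$-wins has the law of $K(1/s,t-s)$. If $(y,s)$ is good, there are at least $k-1$ of them, where we allow for $(y',s')$ being a child. Let $Y$ be the number of $y$-wins with $u>s'$ and $\|x-y\|\geq r(s')$, and let $Y_0$ be the number of all other $y$-wins. The balls $B(y,2r(s'))$ and $B(y',2r(s'))$ are disjoint. Thus $Y_0$ is determined by the points outside $R'$, and it is independent of $E'$.

We next bound $Y$. If $s'\leq2s$, then $r(s)\leq2r(s')$, and $Y\leq5^d$ by Lemma~\ref{lem:cell}$(ii)$. If $s'>2s$, we apply Lemma~\ref{lem:cell}$(i)$ to the points with time in $(s,s']$. Outside an event of probability $C\e^{-c(\log t)^2}$, all $y$-wins after time $s'$ lie within distance $(\log t)^{2/d}r(s')$ of $y$. Lemma~\ref{lem:cell}$(ii)$ then gives $Y\leq h\coloneqq\lceil C\log\log t\rceil$. In both cases,
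\[
\P\big((y,s)\text{ and }(y',s')\text{ are good}\big)\leq q_{k-1-h}(s)\,q_k(s')+C\e^{-c(\log t)^2}.
\]
For given $(y,s)$, the locations $y'$ under consideration have measure at most $8^d/s\leq8^dt^{-\gamma}$. For large $t$, the contribution of these pairs to $\E[Z(Z-1)]$ is therefore at most
\[
Ct^{-\gamma}(tg_{k-1-h})(tg_k)+Ct^2\e^{-c(\log t)^2}\leq t^{-\gamma}(\log t)^C(t\theta^{-k})^2\leq t^{-\gamma/2}(\E Z)^2.
\]
We conclude that $\operatorname{Var}Z\leq\E Z+t^{-\gamma/2}(\E Z)^2$. Since $Z\geq1$ implies $\Delta(t)\geq k$, Chebyshev's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Let $t$ be large. Lemma~\ref{lem:up} gives $\P(\Delta(t)>\log_\theta t+x)\leq C\theta^{-x}$ for all $x\geq0$. For $1\leq x\leq\gamma\log_\theta t$, Lemma~\ref{lem:low} with $k=\lceil\log_\theta t-x\rceil$ gives
\[
\P(\Delta(t)<\log_\theta t-x)\leq C\big(\theta^{-x}+t^{-\gamma/2}\big).
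\]
After increasing $C$, this bound is trivial for $x<1$, and it extends to $x>\gamma\log_\theta t$ by monotonicity in $x$.

The locations of the Poisson points, listed in order of time, are independent and uniform, so we may use them as $X_1,X_2,\ldots$. The maximum degree never decreases as points are added. Hence $\Delta(n/2)\leq\Delta_n\leq\Delta(2n)$ outside an event of probability at most $2\e^{-cn}$. This proves the first claim with $\eta=\gamma/2$.

For the second claim, take $n=2^j$ and $x=2\log_\theta j$. The resulting probabilities are summable in $j$. By the Borel--Cantelli lemma, almost surely $|\Delta_{2^j}-\log_\theta2^j|\leq2\log_\theta j$ for all large $j$. The monotonicity of $\Delta_n$ extends the estimate to all $n$.
\end{proof}

\end{document}
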